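# Self-Averaging of the Superfluid Response in the Disordered Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the sample-to-sample fluctuations of the superfluid fraction and compressibility of the disordered Bose-Hubbard model. They hold for Gaussian, box and speckle disorder, at all interaction and disorder strengths. At positive temperature and in any symmetry-breaking field, both quantities have variance $O(L^{-d})$, even near a phase boundary. For Gaussian disorder we give a matching lower bound and a central limit theorem, valid wherever the mean varies with the chemical potential. When the field is confined to planes a distance $\ell$ apart, the stiffness has variance $O(\ell^4L^{-d})$ down to zero temperature. A second bound reduces the remaining three-dimensional case, $\ell\sim L$, to an estimate on the density susceptibility that we do not prove.

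---

Repulsive lattice bosons in a random potential can form a superfluid, a Bose glass or a Mott insulator [1]. The disordered Bose-Hubbard model (DBHM) describes these phases and is realized with ultracold atoms [2]. Experiments usually have access to few disorder realizations, so it matters whether one large sample represents the ensemble.

Write $[X]$ for the disorder average of an observable, $\operatorname{Var}X$ for its disorder variance, and $\mathcal D_X=\operatorname{Var}X/[X]^2$. The observable is self-averaging if $\mathcal D_X\to0$ as the linear size $L$ grows, and strongly self-averaging if $\mathcal D_X=O(L^{-d})$. Scaling theory predicts the strong form away from critical points and allows it to fail at them [3,4].

De Abreu, Ray, Vitiello and Ceperley [5] tested this in the three-dimensional DBHM by Quantum Monte Carlo with $L\le20$. They found strong self-averaging of the compressibility $\kappa$. For the superfluid fraction $\rho_s$ near the Bose glass, their fits gave decay exponents $2.13(14)$ and $2.48(11)$, and they left open whether the true exponent is 3. There is also numerical evidence in two dimensions [6] and a composition argument in one [7].

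Rigorous work has dealt with free energies and their first derivatives [8,9], using convexity. Convexity does not give pointwise control of $\rho_s$ and $\kappa$, which are second derivatives. Closest to our method is the central limit theorem of Lam and Sen for the disordered monomer-dimer model [10]. Gaps and decay of correlations in a field are known for quantum spin systems [11]. Here both the occupation numbers and the disorder may be unbounded.

In this work we bound the fluctuations of these second derivatives for the soft-core quantum model. As usual for a broken symmetry, we select the phase of the condensate with a field $h$ [12]. For every $h>0$ we show that the variances of $\rho_s$ and $\kappa$ decay at least as fast as $L^{-d}$. We then remove the field from the bulk. The main tool is a decomposition of two replicas into strands that can be exchanged independently. It adapts path switching for matchings [13], McQuillan's windable weights [14], and loop representations of quantum spins [15].

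We first set up the model and the decomposition. We then treat the variances in a field, their distributions, and the case of zero bulk field. The Conclusions state what remains open.

## I. Model and Method

On a periodic cubic lattice with $V=L^d$ sites, $L\ge3$, and unit hopping amplitude, let

$$
H=-\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\sum_x\Big\{\frac U2n_x(n_x-1)+(\epsilon_x-\mu)n_x-h_x(b_x+b_x^\dagger)\Big\}, \tag{1}
$$

with $U>0$ and $0\le h_x\le1$. The $\epsilon_x$ are independent, with mean zero and standard deviation $\Delta$. Their law is Gaussian, box, or exponential (speckle).

We use two properties of these laws. First, $[e^{a\epsilon^-}]<\infty$ for all $a$, where $\epsilon^-=\max(-\epsilon,0)$. Second, they obey the Poincaré inequality

$$
\operatorname{Var}f\le4\Delta^2\sum_x[(\partial_xf)^2],\qquad \partial_x=\partial/\partial\epsilon_x. \tag{2}
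$$

The optimal constants are $\Delta^2$, $12\Delta^2/\pi^2$ and $4\Delta^2$, respectively; see [16] for the last.

We write $\|X\|_p=[|X|^p]^{1/p}$. Angular brackets denote thermal averages, and $\langle A;B;\dots\rangle$ denotes a thermal cumulant. The constants $C,c>0$ may depend on $d$, $U$, $\beta$, the disorder law, a bound on $|\mu|$, and the order of a moment or cumulant. They never depend on $L$, and depend on the field only when we fix it.

Let $F(q)$ be the free energy with a Peierls phase $q$ on every bond in direction 1, and let $N=\sum_xn_x$. The observables are

$$
n=\frac{\langle N\rangle}{V},\qquad \kappa=\frac{\partial n}{\partial\mu},\qquad \Upsilon=\frac{F''(0)}{2V},\qquad \rho_s=\frac{\Upsilon}{n}. \tag{3}
$$

At zero field these are the number-fluctuation and winding-number [17] estimators of Ref. [5], with $\kappa$ taken per site. The variational principle gives $F(q)\le F(0)+q^2\langle N\rangle$, so $\Upsilon\le n$.

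### Expansion in hops

Let $e=(x,y)$ run over ordered pairs with $|x-y|\le1$, including $x=y$. Then

$$
H=\sum_xH_x-\sum_eb_y^\dagger b_x,\qquad H_x=v_x(n_x)-h_x(b_x+b_x^\dagger),
$$

where $v_x(n)=\frac U2n(n-1)+(\epsilon_x-\mu+1)n$.

Expand $Z=\operatorname{Tr}e^{-\beta H}$ in the sum over $e$. A configuration is a finite set of *hops* $(e,\tau)$ with $\tau\in[0,\beta)$. Each hop has two *ends*: a departure $b_x$ and an arrival $b_y^\dagger$. In a self-hop the departure acts first. The weight of a configuration is $\prod_xW_x(A_x)$, where $A_x$ is the set of ends at $x$ and $W_x(A)$ is the time-ordered trace of $e^{-\beta H_x}$ with those operators inserted. All terms are nonnegative, and the sums converge because $U>0$.

Let $k_e$ count the hops on $e$. Changing the amplitude on $e$ to $t_e$ multiplies the weight by $t_e^{k_e}$. Since $H$ depends on $\epsilon_x$ and $t_{xx}$ only through their difference, $\partial_x=-\partial/\partial t_{xx}$. Hence

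$$
\beta Vn=\sum_x\frac{\partial\ln Z}{\partial t_{xx}},\qquad
\beta V\kappa=\sum_{x,y}\frac{\partial^2\ln Z}{\partial t_{xx}\partial t_{yy}},\qquad
2\beta V\Upsilon=\langle J;J\rangle, \tag{4}
$$

where $J$ is the net number of hops in direction 1. In particular $0\le\rho_s\le1$. Every derivative of $\ln Z$ in the $t_e$ is a fixed linear combination of cumulants of the corresponding $k_e$.

### Two replicas

Take two independent configurations in the same potential and give them colors 1 and 2. A prime marks a quantity evaluated in replica 2.

Call a partial pairing $\pi$ of the ends at a site *compatible* with their colors if:

- each arrival-departure pair has equal colors;
- each pair of two arrivals, or of two departures, has different colors.

**Lemma 1.** *Let $A$ be a set of ends at $x$. There are weights $w_x(\pi)\ge0$, independent of the colors, such that for every coloring $A=A_1\cup A_2$,*

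$$
W_x(A_1)W_x(A_2)=\sum_{\pi\ \mathrm{compatible}}w_x(\pi). \tag{5}
$$

*If $h_x=0$, only complete pairings contribute.*

*Proof.* Drop the site index, and let $b_1,b_2$ act on the two copies. Put $M=n_1+n_2$ and $P=b_1b_2=\frac12\sum_{\sigma\ne\sigma'}b_\sigma b_{\sigma'}$. The left side of (5) is a trace with Hamiltonian

$$
v(M)-UP^\dagger P-h\sum_\sigma(b_\sigma+b_\sigma^\dagger).
$$

Expand in the last two terms, which again gives only nonnegative contributions. Write the trace as

$$
\sum_M\frac1{M!}\sum_{\sigma_1,\dots,\sigma_M}\langle0|b_{\sigma_1}\cdots b_{\sigma_M}(\,\cdot\,)\,b^\dagger_{\sigma_1}\cdots b^\dagger_{\sigma_M}|0\rangle .
$$

In each term $M(\tau)$ is a fixed step function. Thus $e^{-\int v(M)d\tau}$ is a number, and Wick's theorem applies to the remaining operators.

Each contraction is a line carrying one color. Join the lines across the trace, where color and time direction are preserved. Join them also at each $P$ or $P^\dagger$, where both are reversed. The sum over colors then factorizes over the resulting curves:

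- A closed curve reverses direction an even number of times and contributes 2.
- A curve between two field insertions contributes 2.
- A curve from an end in $A$ to a field insertion contributes 1.
- A curve between two ends in $A$ contributes 1 if their colors are compatible, and 0 otherwise.

Let $\pi$ record the curves of the last kind. Summing the diagrams with a given $\pi$ defines $w_x(\pi)$. ∎

Use (5) at every site to sample the pairings together with the hops. The pairings link the hops into paths and cycles, which we call *strands*. Two facts follow at once.

**(S1)** Given the colored hops, the pairings at different sites are independent.

**(S2)** Given the uncolored hops and the pairings, each strand has two allowed colorings, related by exchanging the colors. They are equally likely, independently for different strands.

The next lemma shows that the field cuts strands.

**Lemma 2.** *Fix $k_0$ and $\epsilon_0$. Suppose that $h_x=h>0$, that $|\epsilon_x|\le\epsilon_0$, and that there are at most $k_0$ ends at $x$. Given the colored hops, any specified end at $x$ is unpaired with probability at least $ch^2$, where $c$ also depends on $k_0$ and $\epsilon_0$.*

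*Proof.* Let $z(A)$ be the absolute difference between the numbers of arrivals and departures in $A$, and let $k=|A|\le k_0$. Expand $W_x(A)$ in $h$ as a sum over occupation paths $n(\tau)$. A path needs $m\ge z(A)$ field insertions, so $W_x(A)\le h^{z(A)}W_x(A)|_{h=1}$.

Along a path, $\max n\le y:=\beta^{-1}\int n\,d\tau+m+k$. The matrix elements of the $k$ ends therefore contribute at most $y^{k/2}\le k!\,e^y$. Replace the ends by shift operators of norm one, and absorb $e^y$ into the parameters. Hölder's inequality for traces gives

$$
W_x(A)|_{h=1}\le k!\,e^k\operatorname{Tr}e^{-\beta\{v_x(n)-n/\beta-e(b+b^\dagger)\}}\le C .
$$

So the left side of (5) is at most $Ch^{z(A_1)+z(A_2)}$.

For a lower bound, keep the following diagrams from Lemma 1, which contain no $P$ vertices. Join the specified end directly to a field insertion. Among the other ends, join as many arrivals as possible to departures of the same color. Join each remaining end to its own field insertion. Lines may cross the trace once, so each insertion time ranges over $[0,\beta)$.

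There are at most $z(A_1)+z(A_2)+2$ insertions, and $M(\tau)\le k_0$ throughout. These diagrams therefore have total weight at least $ch^{z(A_1)+z(A_2)+2}$. Dividing proves the claim. ∎

We also need to control large occupations. Let $K_x$ be the number of ends at $x$ in one replica.

**Lemma 3.** *For every $p\ge1$ and every set $S$ of sites,*

$$
\|\langle n_x\rangle\|_p\le C,\qquad \big\|\langle e^{\sum_{x\in S}K_x}\rangle\big\|_p\le C^{|S|}. \tag{6}
$$

*The first bound is uniform in $\beta\ge1$.*

*Proof.* Allow any symmetric amplitudes $0\le t_e\le t_*=e^2$, and write $\nu_x=\langle n_x\rangle$. The energy-entropy inequality [18], which is Jensen's inequality in the eigenbasis of $H$, states that

$$
\beta\langle b_x^\dagger(Hb_x-b_xH)\rangle\ge\nu_x\ln\frac{\nu_x}{\nu_x+1}\ge-1 .
$$

Evaluating the commutator and using Cauchy-Schwarz gives

$$
U\nu_x(\nu_x-1)+(\epsilon_x-\mu)\nu_x\le t_*\nu_x+t_*\sum_{y\sim x}\sqrt{\nu_x\nu_y}+\sqrt{\nu_x}+\beta^{-1}.
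$$

If $\nu_x\ge1$, divide by $\nu_x$ and use $t_*\sqrt{\nu_y}\le U\nu_y/4d+dt_*^2/U$. In all cases we obtain

$$
\nu_x\le a+\frac{\epsilon_x^-}U+\frac1{4d}\sum_{y\sim x}\nu_y ,
$$

with a constant $a\ge1$ that is uniform in $\beta\ge1$. Iterating,

$$
\nu_x\le2a+\frac2U\sum_yg_{xy}\epsilon_y^-, \tag{7}
$$

where $g$ is a deterministic, doubly stochastic matrix. This proves the first bound.

Next, $\langle e^{\sum_SK_x}\rangle=\tilde Z/Z$, where $\tilde H$ has each amplitude multiplied by a factor $e$ for each of its endpoints in $S$. Let $S^+$ be $S$ together with its neighbors. By convexity,

$$
\ln(\tilde Z/Z)\le\beta\langle H-\tilde H\rangle_{\tilde H}\le C\sum_{x\in S^+}\langle n_x\rangle_{\tilde H}.
$$

By (7), this is at most $C|S|+C\sum_yu_y\epsilon_y^-$, with $0\le u_y\le1$ and $\sum_yu_y=|S^+|$. Independence and the inequality $[e^{su\epsilon^-}]\le[e^{s\epsilon^-}]^u$ give the second bound. ∎

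## II. Results and Discussion

### A. Disorder statistics in a symmetry-breaking field

In this subsection and the next, $h_x=h\in(0,1]$ at every site and $\beta<\infty$.

**Theorem 1.** *For all $d$, $U>0$, $\Delta$, $\mu$, and each of the three disorder laws,*

$$
\operatorname{Var}X\le Ch^{-8d}L^{-d}\qquad\text{for }X=n,\ \Upsilon,\ \kappa. \tag{8}
$$

*The same bound holds for $\rho_s$ with an additional factor $[n]^{-2}$.*

Both order parameters are therefore strongly self-averaging at fixed $h$ wherever their means stay away from zero, which is the defining property of the superfluid. The variances still vanish if the field is removed as $h=L^{-a}$ with $a<1/8$.

*Proof.* We show that covariances decay, pass to higher cumulants, and apply (2).

*Step 1: switching.* Let $f$ and $g$ be products of a bounded number of counts $k_e$, on edge sets a distance $R\ge1$ apart. Let $\mathcal C$ be the event that one strand contains a hop from each set.

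We have $\langle f;g\rangle=\frac12\langle(f-f')(g-g')\rangle$. Outside $\mathcal C$, exchange the colors of all strands that meet the edges of $f$. This reverses the sign of $f-f'$ and preserves $g-g'$. By (S2), only $\mathcal C$ contributes, and so

$$
|\langle f;g\rangle|\le2\langle f^4\rangle^{1/4}\langle g^4\rangle^{1/4}\,\mathbb P(\mathcal C)^{1/2}. \tag{9}
$$

*Step 2: long strands are rare.* Call a site *bad* if $K_x+K_x'>k_0$ or $|\epsilon_x|>\epsilon_0$, and *good* otherwise. Fix $\delta>0$. By Lemma 3 and independence of the disorder, we can choose $k_0$ and $\epsilon_0$ so that the following holds: for any $s$ given sites, the disorder-averaged probability that all are bad for one specified reason is at most $\delta^s$.

Let $\mathcal B_x$ be the event that some connected set of $R$ sites containing $x$ has at least $R/2$ bad sites. There are at most $(2d)^{2R}$ such sets, and at least $R/4$ of the bad sites share a reason. For small enough $\delta$,

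$$
[\mathbb P(\mathcal B_x)]\le2(2d)^{2R}2^R\delta^{R/4}\le2e^{-R}.
$$

Now condition on the colored hops. Follow a strand from an end, at a site $x$, of a hop counted by $f$ or $f'$. Reveal the pairing at each site when that site is first visited. By (S1) and Lemma 2, every first visit to a good site stops the strand with conditional probability at least $ch^2$.

To reach the edges of $g$, the strand must pass through $R$ distinct sites that form a connected set. Outside $\mathcal B_x$, at least half of them are good. The probability of this passage is therefore at most $(1-ch^2)^{R/2}$.

Sum over the starting ends, whose mean number is bounded by Lemma 3. This gives $[\mathbb P(\mathcal C)]\le Ce^{-ch^2R}$. Equation (9), Lemma 3 and Hölder's inequality now yield, for every $p$,

$$
\|\langle f;g\rangle\|_p\le Ce^{-ch^2R}. \tag{10}
$$

*Step 3: cumulants.* Any $r$ edges with diameter $D$ can be split into two groups at distance at least $D/r-C$. Their joint cumulant is a polynomial in moments, and it vanishes if all moments factorize between the groups. It is therefore a finite sum of terms, each containing a covariance between the groups.

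By (10) and Lemma 3, its $p$-norm is at most $Ce^{-ch^2D}$. Summing over all edges but one,

$$
\Big\|\sum_{e_2,\dots,e_r}|\langle k_{e_1};\dots;k_{e_r}\rangle|\Big\|_p\le Ch^{-2d(r-1)}. \tag{11}
$$

*Step 4: the variance.* By (4), each disorder derivative of $VX$ adds one index to a sum of cumulants of order at most two. Hence

$$
\|\partial_x(VX)\|_p\le Ch^{-4d},\qquad \Big\|\sum_y|\partial_x\partial_y(VX)|\Big\|_p\le Ch^{-6d}. \tag{12}
$$

The first estimate and (2) give (8). For the superfluid fraction, use $0\le\rho_s\le1$ in the identity

$$
\rho_s-\frac{[\Upsilon]}{[n]}=\frac{\Upsilon-[\Upsilon]-\rho_s(n-[n])}{[n]}.\qquad ∎
$$

Reference [5] tunes the chemical potential of each sample to a value $\mu_\epsilon$ at which $n=1$. The size of the typical fluctuations is unchanged by this protocol.

**Corollary.** *Fix $h$. Suppose that $[n]=1$ at $\mu=\bar\mu$, that $\bar\mu$ stays bounded, and that $[\kappa]\ge\kappa_0>0$ within a fixed distance of $\bar\mu$. Then for $X=\Upsilon$ or $\kappa$ and $1\le s\le cL^{d/2}$,*

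$$
\operatorname{Prob}\Big(|X(\mu_\epsilon)-[X(\bar\mu)]|>s^2L^{-d/2}\Big)\le C/s .
$$

*At $\mu_\epsilon$ one has $\rho_s=\Upsilon$.*

*Proof.* Put $y=sL^{-d/2}$. The density increases with $\mu$. Thus $|\mu_\epsilon-\bar\mu|>y$ forces $|n-[n]|\ge\kappa_0y$ at one of the points $\bar\mu\pm y$. By (8), this has probability at most $C/s^2$.

Otherwise $|X(\mu_\epsilon)-X(\bar\mu)|\le\int_{\bar\mu-y}^{\bar\mu+y}|\partial_\mu X|\,d\mu$. Since $\partial_\mu=-\sum_x\partial_x$, Eq. (12) bounds the mean of this integral by $Cy$. Apply Markov's inequality to the integral and Chebyshev's inequality to $X(\bar\mu)$. ∎

### B. Disorder distribution of the order parameters

The histograms in Ref. [5] are skewed on small lattices and become closer to normal on larger ones. In a field this approach can be proved, with a rate.

**Theorem 2.** *Fix $h>0$, take Gaussian disorder, and let $X=n$, $\Upsilon$ or $\kappa$. Then*

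$$
\operatorname{Var}X\ge\Delta^2(\partial_\mu[X])^2L^{-d}. \tag{13}
$$

*Suppose that $|\partial_\mu[X]|$ stays bounded away from zero as $L\to\infty$. Then the decay exponent of the variance is exactly $d$. Moreover, for every $\eta>0$, the law of $X$ is within total variation distance $C_\eta L^{-d/2+\eta}$ of the normal law with the same mean and variance.*

*Proof.* The lower bound is a standard projection argument; compare [8]. The variable $\zeta=\sum_x\epsilon_x/(\Delta\sqrt V)$ is standard normal. Gaussian integration by parts gives $[X\zeta]=-\Delta\,\partial_\mu[X]/\sqrt V$, and Cauchy-Schwarz gives (13).

Chatterjee's second-order Poincaré inequality [19, Theorem 2.2] applies to a $C^2$ function $f$ of independent standard normal variables with finite fourth moment. It bounds the total variation distance to the matching normal law by

$$
\frac{2\sqrt5\,[|\nabla f|^4]^{1/4}\,[\|\nabla^2f\|_{\rm op}^4]^{1/4}}{\operatorname{Var}f}.
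$$

Take $f=VX$, as a function of the $\epsilon_x/\Delta$. By (12), the gradient factor is at most $C\sqrt V$. The norm of the Hessian is at most its largest absolute row sum, so (12) bounds the second factor by $C_pV^{1/p}$ for every $p\ge4$. By (13), the denominator is at least $cV$. Now take $p$ large. ∎

### C. Scaling at zero bulk field

We now keep the field only on the planes $x_1=0,\ell,2\ell,\dots$, with $L$ a multiple of $2\ell$. Between these planes the Hamiltonian is that of the unmodified DBHM.

Rotate the phase of the field by $\theta$ on every second plane, and let $F(\theta)$ be the free energy. This imposes phase gradients $\pm\theta/\ell$. The stiffness measured over the length $\ell$ is

$$
\Upsilon_\ell=\frac{\ell^2S}{2V},\qquad S=F''(0). \tag{14}
$$

Spreading the twist linearly between the planes shows, as before, that $\Upsilon_\ell\le n$. Let $\chi$ be the largest eigenvalue of the static density response $\chi_{xy}=-\partial_y\langle n_x\rangle$.

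**Theorem 3.** *For all $d$, $U>0$, $\Delta$, $\mu$, and each of the three disorder laws,*

$$
\operatorname{Var}\Upsilon_\ell\le C\,\ell^4L^{-d}, \tag{15}
$$

$$
\operatorname{Var}\Upsilon_\ell\le7\Delta^2\,\ell^2L^{-d}\,[\chi\Upsilon_\ell]. \tag{16}
$$

*The constant in (15) is independent of $\ell$, of the field on the planes, and of $\beta\ge1$.*

For the free-energy cost of a finite twist, a bound like (15) follows directly from (2). The difficulty is to take two derivatives in $\theta$ without losing a power of $L$.

*Proof.* Let $Q$ be the net number of hops entering the rotated planes. After a gauge transformation on those planes, the twist multiplies each weight by $e^{i\theta Q}$. Hence $\langle Q;Q\rangle=\beta S$.

*Step 1: crossing strands.* Orient hops of color 1 forward and hops of color 2 backward. Compatibility makes every strand a consistently oriented curve. By Lemma 1, a strand can terminate only on a plane.

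Call a strand *crossing* if it joins a rotated plane to an unrotated one, and let $\mathcal N$ be the number of crossing strands. Each contributes $\pm1$ to $Q-Q'$, and all other strands contribute zero. By (S2), $Q-Q'$ is conditionally a sum of $\mathcal N$ independent symmetric signs. The sum $Q+Q'$ does not depend on the colors.

For the entire function $G(\lambda)=\langle e^{\lambda Q}\rangle$ and $\lambda=a+i\theta$, we obtain

$$
|G(\lambda)|^2=\langle e^{\lambda Q+\bar\lambda Q'}\rangle=\big\langle e^{a(Q+Q')}\cos^{\mathcal N}\theta\big\rangle . \tag{17}
$$

Thus $G$ has no zeros in the strip $|\theta|<\pi/2$. This is a Lee-Yang property in the twist, in the spirit of [13].

*Step 2: proof of (15).* In the strip, define

$$
\nu_x(\lambda)=\frac{\langle k_{xx}e^{\lambda Q}\rangle}{\beta G(\lambda)}=-\beta^{-1}\partial_x\ln\big(ZG(\lambda)\big).
$$

Then $\nu_x(0)=\langle n_x\rangle$ and $\partial_xS=-\nu_x''(0)$. Also,

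$$
\beta|G|^2\nu_x=\langle k_{xx}e^{\lambda Q+\bar\lambda Q'}\rangle .
$$

A given self-hop at $x$ belongs to replica 1 in exactly one coloring of its strand. Apart from the positive factor $e^{a(Q+Q')}$, it contributes $\frac12e^{\pm i\theta}\cos^{\mathcal N-1}\theta$ if the strand is crossing, and $\frac12\cos^{\mathcal N}\theta$ otherwise. Therefore $\operatorname{Re}\nu_x\ge0$ in the strip.

If $f$ is analytic with $\operatorname{Re}f\ge0$ on $|\lambda|<R$, Carathéodory's inequality [20] gives $|f''(0)|\le4\operatorname{Re}f(0)/R^2$. With $R=\pi/2$,

$$
|\partial_xS|\le\frac{16}{\pi^2}\langle n_x\rangle . \tag{18}
$$

Equations (2) and (6) give $\operatorname{Var}S\le CV$, which is (15).

*Step 3: thermal fluctuations of $\mathcal N$.* Writing $Q=\frac12(Q+Q')+\frac12(Q-Q')$ gives

$$
|G|^2\operatorname{Im}\frac{G'}G=\tfrac12\big\langle e^{a(Q+Q')}\,\mathcal N\sin\theta\cos^{\mathcal N-1}\theta\big\rangle .
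$$

This is nonnegative for $0\le\theta<\pi/2$. Let $c_j$ be the $j$th cumulant of $Q$. The function $G'/G$ has real Taylor coefficients, so for $R<\pi/2$,

$$
\frac{c_{j+1}R^j}{j!}=\frac2\pi\int_0^\pi\operatorname{Im}\frac{G'}G(Re^{i\varphi})\,\sin j\varphi\,d\varphi .
$$

We now use Rogosinski's argument [20]. Since $|\sin3\varphi|\le3\sin\varphi$ on $[0,\pi]$, letting $R\to\pi/2$ gives $|c_4|\le72c_2/\pi^2$.

The second and fourth cumulants of $Q-Q'$ are

$$
2c_2=\langle\mathcal N\rangle,\qquad 2c_4=3\langle\mathcal N;\mathcal N\rangle-2\langle\mathcal N\rangle .
$$

With $c_2=\beta S$, these imply

$$
\langle\mathcal N\rangle=2\beta S,\qquad \langle\mathcal N;\mathcal N\rangle\le7\beta S. \tag{19}
$$

*Step 4: proof of (16).* The diagrams of Lemma 1 depend on the disorder only through $\exp(-\sum_x\epsilon_x\int M_x\,d\tau)$. For a unit vector $u$, put $Y=\sum_xu_x\int M_x\,d\tau$ and $\partial_u=\sum_xu_x\partial_x$. The diagrams sum to $Z^2$, so

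$$
\partial_u\langle\mathcal N\rangle=-\langle Y;\mathcal N\rangle,\qquad \langle Y;Y\rangle=2\,\partial_u^2\ln Z\le2\beta\chi .
$$

Cauchy-Schwarz and (19) give $(2\beta\,\partial_uS)^2\le14\beta^2\chi S$. Maximizing over $u$,

$$
\sum_x(\partial_xS)^2\le\tfrac72\,\chi S .
$$

By (2), $\operatorname{Var}S\le14\Delta^2[\chi S]$. Inserting (14) proves (16). ∎

The bound (15) is uniform in temperature, so Fatou's lemma extends it to the ground state. At fixed $\ell$ it gives strong self-averaging. In three dimensions the variance still vanishes when $\ell$ grows with $L$, provided $\ell\ll L^{3/4}$. For $d\ge5$ it vanishes even with only two planes, $\ell=L/2$.

For two planes in three dimensions, Eq. (16) and $\Upsilon_\ell\le n$ give

$$
\operatorname{Var}\Upsilon_{L/2}\le C\,\|\chi\|_2/L .
$$

A nonzero stiffness can thus fail to self-average only if $\|\chi\|_2$ grows at least linearly in $L$ along some sequence of sizes. This is an exact finite-volume criterion, similar in spirit to the Harris criterion [3]. Table I collects the bounds.

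**Table I.** Bounds on the disorder variance.

| Field | Observable | Variance bound | Vanishes when |
|---|---|---|---|
| Uniform, $T>0$ | $\rho_s$, $\kappa$ | $Ch^{-8d}L^{-d}$ | $h\gg L^{-1/8}$ |
| On planes, $T\ge0$ | $\Upsilon_\ell$ | $C\ell^4L^{-d}$ | $\ell\ll L^{d/4}$ |
| On two planes, $T>0$ | $\Upsilon_{L/2}$ | $C\lVert\chi\rVert_2L^{2-d}$ | $\lVert\chi\rVert_2\ll L^{d-2}$ |

## III. Conclusions

We have proved that the superfluid fraction and compressibility of the DBHM have variance $O(L^{-d})$ in any symmetry-breaking field, at any positive temperature. No coupling has to be small, and the result covers all three disorder laws of Ref. [5]. In a field, the asymptotic decay in three dimensions therefore has exponent at least 3. This supports reading the smaller fitted exponents of Ref. [5] as a finite-size crossover. The stiffness also self-averages with no field in the bulk, down to zero temperature, over measuring lengths up to $o(L^{3/4})$.

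These results fall short of the setting simulated in Ref. [5] in one important respect. We have not proved self-averaging of the winding-number and number-fluctuation estimators in a cube at exactly zero field. The constant in Theorem 1 diverges as $h\to0$ and is not uniform as $T\to0$. We also do not prove that the means stay positive as the field is removed, or that the different definitions of the stiffness have a common limit.

For the two-plane stiffness in three dimensions, the missing step is the single estimate $\|\chi\|_2=o(L)$. One expects much more than this inside the superfluid phase, and $\chi$ can be measured from density correlations in existing simulations.
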